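\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inn}{in}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Truncated toric Hilbert schemes]{Smoothness and Connectedness of Truncated Toric Hilbert Schemes in Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Thomas proved that the multigraded Hilbert scheme of a rank two lattice ideal $I_{\LL}$ is smooth and irreducible. We replace $I_{\LL}$ by an arbitrary homogeneous ideal $J\supseteq I_{\LL}$. The Hilbert scheme of $J$ is always connected. It is smooth and irreducible as soon as $J$ agrees with $I_{\LL}$ in finitely many explicit syzygy degrees. Connectedness fails for lattices of rank three, and also for general zero-one Hilbert functions in rank two.
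\end{abstract}
\maketitle

\section{Introduction}

We prove the following extension of the theorem of Maclagan and Thomas \cite{MT03} on lattices of rank two.

\begin{theorem}\label{main}
Let $\LL\subseteq\mathbb Z^n$ be a lattice of rank two, let $J$ be a proper homogeneous ideal containing $I_{\LL}$, and let $H_J$ be the multigraded Hilbert scheme containing $J$.
\begin{enumerate}
\item The scheme $H_J$ is connected.
\item Suppose that for each triangular degree $g$ the ring $S/J$ is nonzero in degree $g$ or in the opposite degree $g^*$. Then $H_J$ is smooth and irreducible, and equals the closure of the torus orbit of $J$.
\item Suppose that $S/J$ is nonzero in the degrees of a set of binomial generators of $I_{\LL}$. If the hypothesis of \textup{(2)} fails, then $\dim H_J\geq3$, so $H_J$ is not the closure of a torus orbit.
\end{enumerate}
\end{theorem}

Here $S=\kk[x_1,\dots,x_n]$ is graded by $G=\mathbb Z^n/\LL$, and $G^+$ denotes the image of $\mathbb N^n$ in $G$. Since Hilbert schemes commute with extension of the field, we take $\kk$ algebraically closed, of any characteristic. We write $l=l^+-l^-$ for the decomposition of a vector into its positive and negative parts, so that $I_{\LL}=\langle x^{l^+}-x^{l^-}:l\in\LL\rangle$. The torus $(\kk^*)^n$ acts by scaling the variables.

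A proper homogeneous ideal $J\supseteq I_{\LL}$ is obtained by adding monomials to $I_{\LL}$. It is determined by the set
$$D=\{g\in G^+:(S/J)_g\neq0\}.$$
The sets that occur are the nonempty $D\subseteq G^+$ for which $g+g'\in D$, with $g,g'\in G^+$, implies $g\in D$.

\begin{definition}
The {\bf truncated toric Hilbert scheme} $H_J$ is the multigraded Hilbert scheme \cite{HS} of ideals $I$ with $\dim_{\kk}(S/I)_g=1$ for $g\in D$ and $(S/I)_g=0$ for $g\notin D$. A point of $H_J$ is {\bf coherent} if it lies in the closure of the torus orbit of $J$.
\end{definition}

\begin{definition}
A degree $g$ is {\bf triangular} if it contains exactly three monomials $m_1,m_2,m_3$, any two of which have a common variable, while all three have none. The {\bf opposite degree} $g^*$ is the degree of the monomials $\operatorname{lcm}(m_1,m_2,m_3)/m_i$.
\end{definition}

Triangular degrees correspond to the syzygy triangles of Peeva and Sturmfels \cite{PSt}. They are degrees of minimal first syzygies of $I_{\LL}$, so there are finitely many. There are none when $I_{\LL}$ is a complete intersection, and then part (2) applies to every $J$.

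For $J=I_{\LL}$ the scheme $H_J$ is the toric Hilbert scheme, the hypothesis of (2) is automatic, and we recover \cite[Theorem 1.1]{MT03}. That theorem built on work of Gasharov, Peeva and Stillman \cite{GP}, \cite{PS}. Our proof does not use it. Later smoothness theorems restrict the ring or the ideals in other ways. Maclagan and Smith \cite{MS} treat all Hilbert functions in two variables, and Ramkumar and Sammartano \cite{RS} treat Cartwright--Sturmfels Hilbert schemes in Picard rank at most two. Theorem~\ref{main} allows any number of variables and nonradical ideals. In higher rank, toric Hilbert schemes can be reducible \cite[Theorem 10.4]{Stu}, \cite{CMT} and even disconnected \cite{San}.

The schemes $H_J$ occur naturally inside toric Hilbert schemes of every rank. If $\mathcal M$ is any lattice, $w\in\mathbb R^n_{\geq0}$, and $\LL=\mathcal M\cap w^\perp$ has rank two, then $J=\inn_w(I_{\mathcal M})$ is an ideal of the kind considered here, and every point of $H_J$ is a point of the toric Hilbert scheme of $\mathcal M$.

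Part (1) is sharp in three ways. The scheme $H_J$ can be reducible (Example~\ref{reducible}). It can be disconnected when $\LL$ has rank three (Example~\ref{rankthree}). Finally, in rank two, a zero-one Hilbert function that does not come from a quotient of $S/I_{\LL}$ can have a disconnected Hilbert scheme (Example~\ref{zeroone}). We do not decide whether the untruncated toric Hilbert scheme of every rank three lattice is connected.

Section 2 translates flips into statements about lattice points, in any rank. In Section 3 we organize the primitive vectors of a rank two lattice by the Farey tessellation. The set $D$ marks some of its triangles, and every ideal behaves coherently on each connected block of marked triangles. This gives parts (2) and (3). In Section 4 we show that different blocks interact only through one family of lattice triangles. We deduce that every monomial ideal can be flipped towards a fixed initial ideal of $J$, which proves part (1).

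\section{Lemmas for Lattices of Any Rank}

In this section $\LL$ has arbitrary rank. We use $\vee$ and $\wedge$ for coordinatewise maximum and minimum. For a finite nonempty set $X\subset\LL$ put
$$[X]=\{z\in\LL:z\geq\wedge X\}.$$
This set contains $\conv(X)\cap\LL$. The monomials $x^{z-\wedge X}$ with $z\in[X]$ are all the monomials of one degree, which we call the degree of $X$. For $X=\{0,l\}$ the points $0$ and $l$ give $x^{l^-}$ and $x^{l^+}$.

We call $X$ {\bf live} if its degree lies in $D$, and we call a vector $l\ne0$ live if $\{0,l\}$ is live. If $X$ is live, then so are its translates and all finite nonempty subsets of $[X]$.

\begin{definition}
Let $I\in H_J$. Put $\Sigma(I)=\{l\in\LL\setminus\{0\}:x^{l^-}\notin I\}$, and write $y\prec z$ if $z-y\in\Sigma(I)$. A vector $l\in\Sigma(I)$ is {\bf strict} if $-l\notin\Sigma(I)$. A {\bf base point} of $X$ is a point $y\in[X]$ with $x^{y-\wedge X}\notin I$.
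\end{definition}

The relation $\prec$ need not be transitive. All vectors of $\Sigma(I)$ are live, and every live set has a base point. If $I$ is monomial, then this base point is unique and all vectors of $\Sigma(I)$ are strict.

\begin{lemma}\label{base}
Let $I\in H_J$.
\begin{enumerate}
\item If $y$ is a base point of $X$ and $z\in[X]\setminus\{y\}$, then $y\prec z$. Moreover, $z\prec y$ if and only if $z$ is also a base point.
\item If $l\in\LL$ and $jl\in\Sigma(I)$ with $j\geq1$, then $l\in\Sigma(I)$. If $jl$ is strict, so is $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pm l\in\Sigma(I)$, then $x^{l^+}\equiv cx^{l^-}$ modulo $I$ for some $c\neq0$. For (1), apply this to $l=z-y$, noting that the monomials of $y$ and $z$ are $x^ux^{l^-}$ and $x^ux^{l^+}$ for some $u$. For (2), note that $x^{l^-}$ divides $x^{jl^-}$, and raise the congruence to the power $j$.
\end{proof}

Let $I\in H_J$ be monomial. If $x^v$ is a minimal generator whose degree is in $D$, then it is coprime to the standard monomial of that degree. Otherwise, cancelling a variable would give two standard monomials of one degree. Hence $v=m^+$ for a unique $m\in\Sigma(I)$. Let $M(I)$ be the finite set of these vectors $m$.

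\begin{definition}
Let $I\in H_J$ be monomial. A vector $l\in\Sigma(I)$ is {\bf blocked} by $r\in\LL\setminus\{0,l\}$ if $r\prec l$ and $0$ is a base point of $\{0,r,l\}$, that is, $x^{l^-\vee r^-}\notin I$. A vector of $\Sigma(I)$ that is not blocked is a {\bf flip}.
\end{definition}

The next lemma shows that these are the flips of \cite{MT02}. It adapts the wall ideals of that paper, and the tangent space computation of \cite{PS}, to $H_J$.

\begin{lemma}\label{flip}
Let $I\in H_J$ be monomial.
\begin{enumerate}
\item A vector $l\in\Sigma(I)$ is a flip if and only if $x^{(l^+\vee v)-l}\in I$ for every minimal generator $x^v\neq x^{l^+}$. Every flip lies in $M(I)$.
\item The dimension of the tangent space to $H_J$ at $I$ is the number of flips.
\item Let $l$ be a flip, and let $W$ be obtained from $I$ by replacing the generator $x^{l^+}$ by $x^{l^+}-x^{l^-}$. Then $I$ is an initial ideal of $W$, so $W\in H_J$.
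\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $l=r+m$, then $(l^+\vee m^+)-l=l^-\vee r^-$. Suppose that $x^{(l^+\vee v)-l}\notin I$ for a minimal generator $x^v\ne x^{l^+}$. Then the degree of $x^v$ is in $D$, so $v=m^+$ with $m\in M(I)$, and $l-m$ blocks $l$. This applies in particular when $x^v$ properly divides $x^{l^+}$, so flips lie in $M(I)$.

Conversely, let $r$ block $l$, and put $m=l-r\in\Sigma(I)$. If $l^+\leq m^+$, then $r^+\leq m^-$, so both $r$ and $-r$ lie in $\Sigma(I)$, which is impossible. Thus a minimal generator $x^v$ dividing $x^{m^+}$ differs from $x^{l^+}$, and it violates the condition.

(2) The tangent space is $\Hom_S(I,S/I)_0$ by \cite[Proposition 1.6]{HS}. It is the sum of its $\mathbb Z^n$-graded pieces of degrees $-l$ with $l\in\LL$. A map of degree $-l$ can be nonzero on a minimal generator $x^v$ only if $l\in M(I)$ and $v=l^+$. The condition in (1) says that sending $x^{l^+}$ to $x^{l^-}$ and the other generators to zero respects all syzygies.

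(3) Since $l^+\neq0$, some term order has $x^{l^+}>x^{l^-}$. Up to sign, the nonzero $S$-pairs are the monomials in (1). None is divisible by $x^{l^+}$, since that would force $v\geq2l^+$. So each is divisible by another generator, and Buchberger's criterion applies.
\end{proof}

Every initial ideal of a point of $H_J$ lies in the closure of its torus orbit. Hence every nonempty closed torus-stable subset of $H_J$ contains a monomial ideal.

Let $\lambda\in\mathbb R^n_{>0}$ have coordinates that are linearly independent over $\mathbb Q$. We call $l\in\LL$ {\bf descending} if $\lambda\cdot l<0$.

\begin{lemma}\label{descent}
\begin{enumerate}
\item If $I\in H_J$ is monomial and $M(I)$ has no descending vector, then $I=\inn_\lambda(J)$.
\item If every monomial ideal in $H_J$ other than $\inn_\lambda(J)$ has a descending flip, then $H_J$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
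(1) Each minimal generator of $I$ either lies in $J$ or is the leading term of a binomial in $J$. Thus $I\subseteq\inn_\lambda(J)$, and the Hilbert functions agree.

(2) Let $l$ be a descending flip of $I$, and let $W$ be as in Lemma~\ref{flip}. Since $l^-\neq0$, we can take an initial ideal $I'$ of $W$ for an order with $x^{l^-}>x^{l^+}$. Then $I'\ne I$, and the two lie in the same connected component.

Let $x^u$ and $x^{u'}$ be the standard monomials of $I$ and $I'$ in a degree $g\in D$. They are nonzero and proportional modulo $W$. As $W$ is $\mathbb Z^n/\mathbb Zl$-homogeneous, $u'=u+jl$ for an integer $j$. We have $j\geq0$, since otherwise $x^u$ would lie in the initial ideal $I$ of $W$. So the $\lambda$-weight of the standard monomial weakly decreases in every degree, and strictly in some degree. Repeating this step never returns to an earlier ideal. The monomial ideals of $H_J$ form an antichain, so they are finite in number \cite[Theorem 1.1]{Mac}. The process therefore ends at $\inn_\lambda(J)$.
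\end{proof}

We can now give the examples promised in the introduction. The first two share a construction. Take finitely many lattice triangles $\Delta$ in $\mathbb Z^r$ whose only lattice points are their vertices. Choose integer linear forms $f_1,\dots,f_n$ so that each face $F$ of each triangle is cut out by inequalities $f_i\geq c_i$, and use these forms to embed $\mathbb Z^r$ as a lattice $\LL\subseteq\mathbb Z^n$. Identifying faces with their vertex sets, we have $[F]=F$.

Let $D$ be the smallest admissible set containing the degrees of the triangles. Up to a common factor, the monomials of any degree in $D$ are those of a face. Record $I_g$ by the linear functional whose kernel it is. A point of $H_J$ is then a choice of $\varphi_F\in\mathbb P(\kk^F)$ for each face $F$ up to translation, such that each $\varphi_\Delta$ restricts on each of its edges $E$ to a multiple, possibly zero, of $\varphi_E$.

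\begin{example}\label{reducible}
Let $a,b$ be a basis of $\mathbb Z^2$, let $c=-a-b$, and use the triangles $\{0,a,b\}$, $\{0,b,c\}$, $\{0,c,a\}$. The open set where all three values $\varphi_\Delta(0)$ are nonzero is $\mathbb A^3$. Its complement contains the locus where $\varphi_F(0)=0$ for all edges and triangles through $0$, which is $(\mathbb P^1)^3$. So $H_J$ is reducible.
\end{example}

\begin{example}\label{rankthree}
In $\mathbb Z^3$ put $d_1=(1,0,0)$, $d_2=(0,1,0)$, $d_3=-d_1-d_2$, with indices modulo three. For $i=1,2,3$ put $v_i=(10i,0,1)$. Consider $d_1,d_2,d_3$ together with
$$v,\quad v+d_i,\quad v+d_i+d_{i+1}\qquad(v=v_i\text{ or }v=d_i-v_i).$$
No two of these $21$ vectors are equal or opposite. Each is a sum $l=r+m$ of two others: $d_i=v_i+(d_i-v_i)$, and each displayed vector is obtained from its cyclic predecessor by adding some $d_j$. Use the $21$ triangles $\{0,r,l\}$, and let $\varphi_F$ be supported on the first vertex of $F$ in the order $0,r,l$. This defines a monomial ideal $I$ for which $\Sigma(I)$ consists of the $21$ vectors, all of them blocked. By Lemma~\ref{flip}, $I$ is an isolated point. As $I\neq J$, the scheme $H_J$ is disconnected.
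\end{example}

\begin{example}\label{zeroone}
Let $I_{\LL}$ be the ideal of $2\times2$ minors of the matrix with rows $(x_i,y_i,z_i)$, $i=1,2$. One degree consists of
$$x_1y_1z_2^2,\quad m=x_2y_1z_1z_2,\quad m'=x_1y_2z_1z_2,\quad x_2y_2z_1^2.$$
Let $h=1$ on the degrees of the divisors of these monomials, except for $x_1y_1$ and $x_2y_2$, which are alone in their degrees. Let $h=0$ elsewhere.

An ideal with Hilbert function $h$ omits $m$ or $m'$. If it omitted both, then $x_2z_1$ and $x_1z_2$ would be nonzero and proportional in the quotient. Multiplying by $y_1z_2$ would put $m$ in the ideal. So the two open conditions partition the Hilbert scheme. Both occur. To omit $m$, add all monomials of degrees with $h=0$ to the initial ideal $\langle x_1z_2,y_2z_1,x_1y_2\rangle$ of $I_{\LL}$. To omit $m'$, exchange $x$ and $y$. Thus this Hilbert scheme is disconnected.
\end{example}

\section{Coherent Ideals}

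From now on $\LL$ has rank two. A {\bf direction} is a pair $\pm l$ of primitive vectors. The directions lie on a circle and are the vertices of the Farey tessellation, in which two directions are joined when they form a basis of $\LL$. The dual graph of this tessellation is a tree. A Farey triangle has vertices $\pm a,\pm b,\pm c$ with $a+b+c=0$. It records the edge directions of a unimodular triangle $X\subset\LL$, and it determines $X$ up to translation and negation.

The vertices of a Farey triangle cut the circle into three closed arcs. The arc from $a$ to $b$ consists of the directions in $\pos(a,-b)$, and its complement consists of the directions $\alpha a+\beta b$ with $\alpha,\beta\geq1$. The triangle {\bf separates} a set $U$ of directions if no one of its closed arcs contains $U$. If $U$ is finite and not contained in an edge, then the triangles separating $U$ form the smallest triangulated polygon $F(U)$ having $U$ among its vertices. Each {\bf ear} of $F(U)$, meaning a vertex on only one of its triangles, belongs to $U$.

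\begin{definition}
The Farey triangle of $X$ is {\bf live} if $X$ or $-X$ is live. A {\bf block} is a maximal set of live Farey triangles that is connected through edges. A vector belongs to a block if its direction is a vertex of the block.
\end{definition}

If $U$ consists of vertices of a block, then $F(U)$ lies in that block. Call a basis $(a,b)$ {\bf mixed} if there are coordinates $i,j$ with $a_i>0>b_i$ and $a_j<0<b_j$.

\begin{lemma}\label{mixed}
Let $(a,b)$ be a basis, let $c=-a-b$, and let $X=\{0,a,a+b\}$.
\begin{enumerate}
\item If $(a,b)$ is not mixed and $l=\alpha a+\beta b$ with $\alpha,\beta\geq1$, then $[\{0,l\}]$ contains $\alpha a$ or $\beta b$. Hence it contains a translate of $X$ or $-X$.
\item The degree of $X$ is triangular, with $[X]=X$, if and only if $(a,b)$, $(b,c)$ and $(c,a)$ are all mixed. In this case the same holds for $-X$, and $[E]=E$ for each edge $E$.
\item A Farey triangle that separates the live directions is live or is as in \textup{(2)}.
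\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, suppose that no coordinate has $a_i>0>b_i$. If $b_i<0$, then $a_i\leq0$ and $l_i\leq\beta b_i$. So $\beta b\geq 0\wedge l$. The triangle $\conv(0,\beta b,l)$ contains $(\beta-1)b+\{0,b,a+b\}$.

(2) The three pairs are mixed exactly when each vertex of $X$ is the unique minimizer of some coordinate on $X$ and the unique maximizer of some coordinate. Assume this, and suppose $[X]\neq X$. Choose $z\in[X]\setminus X$ so that $\conv(X\cup\{z\})$ has only four lattice points. Each negative barycentric coordinate of $z$ is then $-1$, so up to order these coordinates are $(-1,1,1)$, $(2,0,-1)$ or $(3,-1,-1)$. In the first case, take a coordinate uniquely maximized at the first vertex. In the other cases, take one uniquely minimized there. This coordinate shows $z\notin[X]$, a contradiction. So $[X]=X$. The unique minimizers show that the degree is triangular and that $[E]=E$.

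Conversely, triangularity says that each vertex is a unique minimizer. A coordinate excluding the point $(-1,1,1)$ from $[X]$ is uniquely maximized at the first vertex, and likewise for the other vertices.

(3) For each of the three pairs, some combination with positive coefficients is live. If one pair is not mixed, then (1) shows that $X$ or $-X$ is live.
\end{proof}

Following \cite{PSt}, we call the triangles in (2) {\bf syzygy triangles}. Every triangular degree is the degree of a syzygy triangle $X$, and the opposite degree is that of $-X$. The binomials of its three edges belong, up to scalars, to every binomial generating set of $I_{\LL}$.

\begin{example}\label{running}
Let $\LL$ be generated by $(2,-1,-1)$ and $(-1,2,-1)$, so that $I_{\LL}=\langle x^2-yz,y^2-xz,z^2-xy\rangle$. The triangular degrees are
$$\{x^2y,y^2z,z^2x\}\quad\text{and}\quad\{xy^2,yz^2,zx^2\}.$$
For $J=I_{\LL}+\langle x,y,z\rangle^d$ with $d\geq4$, Theorem~\ref{main} says that $H_J$ is a smooth irreducible surface. For $d=3$ the three quadrics deform independently, and $H_J=(\mathbb P^1)^3$.
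\end{example}

\begin{proposition}\label{acyclic}
Let $I\in H_J$, and let $l_1,\dots,l_k\in\Sigma(I)$ belong to one block. If some $l_i$ is strict, then there is no relation $\sum c_il_i=0$ with all $c_i>0$.
\end{proposition}

\begin{proof}
Suppose that there is such a relation. By Lemma~\ref{base}(2) we may take the vectors primitive. By Carath\'eodory's theorem, the negative of a strict one is a positive combination of at most two independent others, and one does not suffice. So there is such a relation on three vectors $u,v,w$ of distinct directions. Choose it so that $F=F(\{u,v,w\})$ has as few triangles as possible.

\noindent{\bf Case 1. $F$ is one triangle.} Then $u+v+w=0$. We claim that one of the two corresponding unimodular triangles $X$ has a base point among its vertices. For a syzygy triangle this holds because it is live and $[X]=X$. Otherwise we may assume that $(u,v)$ is not mixed. Then $[\{0,u+v\}]$ contains such an $X$, and $u+v$ is a base point because $w\in\Sigma(I)$. This proves the claim. The vertices of $X$ form a cycle for $\prec$, so all three are base points by Lemma~\ref{base}(1). Hence none of $u,v,w$ is strict, a contradiction.

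\noindent{\bf Case 2. $F$ has several triangles.} Then $F$ has at least two ears. Write an ear as $u=a+b$, where $a,b$ are the other vertices of its triangle. We claim that, for some ear, this triangle is a syzygy triangle or $(a,b)$ is not mixed.

If this fails at $u$, then we may assume that $(a,-u)$ is not mixed. For a second ear $a'+b'$, both $a'$ and $b'$ lie, after a common change of sign, in $\pos(a,-b)\subseteq\pos(a,-u)$. A coordinate that changes sign between $a'$ and $b'$ changes sign in the same sense across the larger cone. Thus $(a',b')$ is not mixed, proving the claim.

Name the vectors so that $u$ is an ear as in the claim. After possibly exchanging $a$ and $b$, the set $X=\{0,a,u\}$ has a base point in $X$, as in Case 1. The open cone spanned by $-a,-b$ contains $-u$ but neither $v$ nor $w$, so $-a,-b\in\pos(v,w)$.

If $0$ is a base point and $a$ is not, then $a$ is a strict vector of $\Sigma(I)$, and $-a\in\pos(v,w)$ gives a relation avoiding the ear. This contradicts minimality. The same happens with $b$ if $a$ is a base point and $u$ is not. If $u$ is a base point, then so is $0$, since $0\prec u$. Hence all three points are base points. Then $\pm a,\pm b\in\Sigma(I)$ and $u$ is not strict, so we may assume that $v$ is strict. Writing $-v$ in the basis $a,b$ again gives a relation avoiding the ear.
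\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
By the hypothesis and Lemma~\ref{mixed}(3), every Farey triangle separating the live directions is live. So either there are at most two live directions, or they all belong to one block. In both cases the conclusion of Proposition~\ref{acyclic} holds for all of $\Sigma(I)$, for every $I\in H_J$.

Let $I$ be monomial. Some $\lambda\in\mathbb R^n_{>0}$ is positive on $M(I)$. Otherwise, Gordan's theorem gives a nontrivial nonnegative integer combination of $M(I)$ equal to $-l$ with $l\in\LL\cap\mathbb N^n$. As $l=0$ or $l\in\Sigma(I)$, this is a forbidden relation. Taking $\lambda$ generic, we get $I=\inn_\lambda(J)$ from Lemma~\ref{descent}(1). So $I$ is coherent.

Let $l$ be a flip of $I$, with wall ideal $W$. Then $\pm l\in\Sigma(W)$, and the other vectors of $M(I)$ are strict vectors of $\Sigma(W)$. They must therefore all lie strictly on one side of the line $\mathbb Rl$. Thus distinct flips span distinct extreme rays of the pointed cone $\pos(M(I))$. It follows that there are at most $d$ flips, where $d\leq2$ is the dimension of the span of the live vectors.

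A torus element $t$ fixes $J$ exactly when $t^l=1$ for all live $l$, so the orbit of $J$ has dimension $d$. By Lemma~\ref{flip}(2), $H_J$ is smooth at $I$, and the orbit closure is the only component through $I$. A nonempty singular locus, or another component, would contain a monomial ideal. So neither exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(3)}]
Let $X$ be a syzygy triangle with neither $X$ nor $-X$ live. Its edge vectors $a,b,c$, with $a+b+c=0$, are live by hypothesis. Since $[X]$ is finite, $\LL\cap\mathbb N^n=0$ and every degree has finitely many monomials.

Let $\phi:\LL\to\mathbb Z$ be the odd function that is linear on each of the six cones cut out by $\pm a,\pm b,\pm c$ and has $\phi(a)=\phi(b)=\phi(c)=1$. The edges of any unimodular triangle that is not a translate of $\pm X$ can be written as $u,v,u+v$ within one of these cones. So $\phi$ sums to zero around every live unimodular triangle.

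For a live set $Q=[Q]$, integrating $\phi$ along the edges of a unimodular triangulation of $\conv(Q)$ gives a function $\psi_Q$ on $Q$, up to a constant. Exchanging a diagonal does not change $\psi_Q$, and such exchanges connect all the triangulations. Hence $\psi_Q(z)-\psi_Q(y)=\phi(z-y)$ for every primitive segment in $Q$, and the functions $\psi_Q$ are compatible with restriction. For $t\in\kk^*$, the kernels of the functionals $z\mapsto t^{\psi_Q(z)}$ therefore define a point of $H_J$. It contains $x^{l^+}-tx^{l^-}$ for $l=a,b,c$.

The degrees of these three binomials define a morphism $H_J\to(\mathbb P^1)^3$. The points just constructed and their torus translates map onto $(\kk^*)^3$, so $\dim H_J\geq3$.
\end{proof}

\section{The General Case}

It remains to prove connectedness. If there is no triangular degree, then Theorem~\ref{main}(2) applies. So we assume that there is one. Then $\LL\cap\mathbb N^n=0$, and the $G$-grading refines a positive $\mathbb Z$-grading. Until the final proof we also assume that $D$ is finite, so that there are finitely many live vectors.

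The first step is to extend $\prec$ so that it compares all live pairs.

\begin{definition}
An {\bf orientation} is a set $\Omega$ consisting of one primitive vector from each live direction, such that the three vectors chosen on a live Farey triangle never sum to zero. We write $y<z$ if $z-y$ is a positive multiple of a vector of $\Omega$. We say that $\Omega$ {\bf extends} a monomial ideal $I\in H_J$ if it contains the primitive vectors of $\Sigma(I)$.
\end{definition}

If $\Omega$ extends $I$, then $y\prec z$ implies $y<z$, by Lemma~\ref{base}(2).

\begin{lemma}\label{orient}
\begin{enumerate}
\item Every monomial ideal $I\in H_J$ is extended by some orientation.
\item For each orientation $\Omega$ and each block, some linear form is positive on all vectors of $\Omega$ in the block.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{acyclic}, for each block there is a generic linear form positive on the vectors of $\Sigma(I)$ in that block. Orient the block by this form. Orient any live direction lying in no block in agreement with $\Sigma(I)$.

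We must check that these choices agree on a direction $l$ lying in two blocks. Among the Farey triangles at $l$, some triangle between the two blocks is not live. It separates the live directions, so it is a syzygy triangle by Lemma~\ref{mixed}(3). Hence $[\{0,l\}]=\{0,l\}$, and one of $\pm l$ lies in $\Sigma(I)$. Both blocks choose that one.

(2) The claim is clear for one triangle. Build the block by attaching one triangle at a time, with new vertex $a+b$ and old edge $(a,b)$. If the current form has the same sign on $a$ and $b$, it orients $a+b$ correctly. Otherwise, say $a,-b\in\Omega$. All earlier vectors of $\Omega$ then lie in $\pos(a,-b)$, and a form positive on $a$ and $-b$ can be given either sign on $a+b$.
\end{proof}

By a polygon or triangle we now mean the set of all lattice points in a two-dimensional convex lattice polygon or triangle. A live polygon is {\bf flat} if all differences of distinct points in it belong to one block. On a flat polygon, $<$ is the total order given by a linear form. A {\bf dart} is a translate of
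$$\{b,\ c,\ 0,\ a,\ 2a,\ \dots,\ ja\},$$
where $j\geq1$, $(a,b)$ is a basis, and $a+b+c=0$. This is the triangle with vertices $b,c,ja$, and its edges are primitive. In Example~\ref{running} the monomials $x^3,y^3,z^3,xyz$ form a dart.

\begin{lemma}\label{dart}
A live polygon $Q$ that is not flat is a dart.
\end{lemma}

\begin{proof}
Every primitive segment and unimodular triangle in $Q$ occurs in a unimodular triangulation, and all these triangulations have the same boundary edges. So $Q$ contains two unimodular triangles that share an edge and belong to different blocks. Between their Farey triangles, around the direction of that edge, lies a Farey triangle $\Phi$ that is not live. No unimodular triangle in $Q$ has the edge directions of $\Phi$.

Choose coordinates so that the common edge joins $(0,0)$ to $(1,0)$, and $\Phi$ has vertices $(1,0),(0,1),(1,1)$. Whenever $(i,0),(i+1,0)\in Q$, we have
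\begin{equation}\label{forbidden}
(i+1,1)\notin Q\quad\text{and}\quad(i,-1)\notin Q.
\end{equation}
The third vertices of our two triangles cannot lie in the same row, since $(1,1)$ or $(0,-1)$ would lie between them. So they are $(\alpha,1)$ and $(\beta,-1)$. As $\Phi$ lies between the two, either $\alpha\geq2$ and $\beta\geq1$, or $\alpha\leq0$ and $\beta\leq-1$. The change of coordinates $z\mapsto(1,0)-z$ exchanges these cases, so assume the first.

Let $(m,0)$ be the last point of $Q$ in its row. Then \eqref{forbidden} gives $\alpha\geq m+1$ and $\beta\geq m$, while convexity gives $(\alpha+\beta)/2<m+1$. Thus $\alpha=m+1$ and $\beta=m$. Moving the origin to $(m,0)$, we see that $Q$ contains $0$, $a=(-1,0)$, $b=(1,1)$ and $c=(0,-1)$.

The vertices of $\Phi$ are $a,b,c$, so $Q$ contains none of $-a,-b,-c$. If $Q$ contained $ia+i'b$ with $i,i'\geq1$, or both $2a$ and $2b$, then by convexity it would contain $a+b=-c$. The same holds for the other pairs. Hence all further points of $Q$ lie on just one of the rays through $a,b,c$.
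\end{proof}

\begin{definition}
Fix an orientation. A live triangle $\Delta$ with ordered vertices $(p,r,q)$ is {\bf clean} if $p<z$ for all $z\in\Delta\setminus\{p\}$, and $r<z$ for all $z\in\Delta\setminus\{p,r\}$. It is {\bf tight} if in addition $q<z$ for all $z\in\Delta\setminus\{p,r,q\}$. We say that $\Delta$ lies {\bf over} $q-p$.
\end{definition}

\begin{lemma}\label{tight}
Let $\Omega$ be an orientation and let $l\in\Omega$.
\begin{enumerate}
\item If $\Omega$ extends $I$ and $l\in\Sigma(I)$ is blocked, then there is a clean triangle over $l$.
\item Every clean triangle over $l$ contains a tight triangle over $l$.
\item A tight triangle is unimodular or a dart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ block $l$, and put $X=\{0,s,l\}$. We have $0\notin[\{s,l\}]$, since otherwise both $0$ and $s$ would be base points of $X$. So $s_i,l_i>0$ for some $i$. The set $Y=\{z\in[X]:z_i>0\}$ is live and $[Y]=Y$. Let $r$ be its base point. Then $r\neq l$ because $s\prec l$. The points $0,r,l$ are not collinear, as otherwise $r$ and $l-r$ would both be positive integer multiples of $l$. All nonzero points of the triangle $(0,r,l)$ lie in $Y$, so it is clean.

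(2) Inside the given triangle, take a minimal clean triangle $\Delta=(p,r,q)$ over $l$. Suppose that $z<q$ for some non-vertex $z\in\Delta$. As $l$ is primitive, $p,z,q$ span a triangle $\Delta'$. Choose $z$ with $\Delta'$ minimal. Then $q<z'$ for every non-vertex $z'\in\Delta'$. We show that $z<z'$, so that $(p,z,q)$ is a smaller clean triangle.

If $\Delta'$ is flat, this follows by transitivity. Otherwise $\Delta'$ and $\Delta$ are both darts. Write $\Delta=\{b,c,0,\dots,ja\}$. A subpolygon omitting $b$ or $c$ has no interior lattice point, so $b,c\in\Delta'$ and $r=ja$. Thus $z$ lies on the segment from $r$ to $z'$, and $r<z$ gives $z<z'$.

(3) A linear form cannot be larger at a point of a triangle than at all three vertices. So a flat tight triangle is unimodular. Otherwise apply Lemma~\ref{dart}.
\end{proof}

\begin{proposition}\label{exit}
If an orientation $\Omega$ contains a descending vector, then it contains a descending vector over which there is no tight triangle.
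\end{proposition}

\begin{proof}
Put $t(z)=-\lambda\cdot z$, and let the width of a triangle be the difference between the largest and smallest values of $t$ on it. Suppose that there is a tight triangle over every descending $l\in\Omega$, and let $\sigma(l)\geq t(l)$ be the least width of such a triangle. If $\sigma(l)=t(l)$, then $l$ is a sum of two descending vectors of $\Omega$. So $\sigma(l)>t(l)$ for the descending vector with least $t$. Choose a descending $l\in\Omega$ with $\sigma(l)>t(l)$ and with $t(l)$ as large as possible.

Let $\Delta=(p,r,q)$ be tight over $l$ of width $\sigma(l)$. Put
$$(y_0,y,y_1)=\begin{cases}(p,q,r)&\text{if }t(r)>t(q),\\(r,p,q)&\text{if }t(r)<t(p).\end{cases}$$
Then $t(y_0)<t(y)<t(y_1)$, and $y_1-y_0\in\Omega$ has $t(y_1-y_0)=\sigma(l)>t(l)$. By the choice of $l$ there is a tight triangle $\Delta'=(y_0,s,y_1)$ with $t(y_0)<t(s)<t(y_1)$.

It suffices to show that $y_0+l$ is an interior point of $\Delta'$. Indeed, $(y_0,s,y_0+l)$ is then a clean triangle over $l$ of width less than $\sigma(l)$, contradicting Lemma~\ref{tight}(2).

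Each of $\Delta,\Delta'$ is unimodular or a dart, so they contain points $o,o'$ at lattice distance one from the line $y_0y_1$. On each side of this line, only one lattice point at distance one has $t$-value between $t(y_0)$ and $t(y_1)$. Hence $o'=o$ or $o'=y_0+y_1-o$. Tightness of $\Delta$ shows that $y_0<o<y_1$ is false, and this condition is unchanged by $o\mapsto y_0+y_1-o$. So $o'\neq s$. Thus $\Delta'$ is a dart, $o'$ is an interior point, and $y_0,y_1<o'$.

\noindent{\bf Case 1. $\Delta$ is unimodular.} Then $o=y$. If $y=q$, then $y_0,y_1<o$, which forces $o'=o$. If $y=p$, then $o<y_0,y_1$, which forces $o'=y_0+y_1-o$. In both cases $o'=y_0+l$.

\noindent{\bf Case 2. $\Delta$ is a dart.} Then $y_0,y_1<o$, so $o'=o$. Use coordinates with $o=(0,0)$, $y_0=(1,0)$, $y_1=(0,1)$. The third vertex of each dart is of one of the forms
$$-(j,j)\ \ (j\geq1),\qquad-(1,2j-1)\ \ (j\geq2),\qquad-(2j-1,1)\ \ (j\geq2).$$
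We claim that the two darts are nested. In a tight dart, every vertex precedes every interior point. For the first form this gives $(1,1)\in\Omega$. For the second, the interior points are $(0,-i)$ with $0\leq i<j$, so $-(1,i)\in\Omega$ for $1\leq i<j$, while $(1,j)\in\Omega$. The third form is symmetric. Therefore, if one dart has the first form then both do, and they are nested. If both have the second form, or both the third, they are equal.

The second and third forms cannot occur together. Put $\tau_0=t(o)-t(y_0)>0$ and $\tau_1=t(y_1)-t(o)>0$. Both third vertices have $t$-value between $t(y_0)$ and $t(y_1)$. The second form would give $2\tau_0>3\tau_1$, and the third would give $2\tau_1>3\tau_0$. This proves the claim.

By tightness, no $z\in\Delta$ satisfies $y_0<z<y_1$. So $s\notin\Delta$, and $\Delta\subsetneq\Delta'$. Then $y$ is an interior point of $\Delta'$, so $y_0<y$. This forces $y=q=y_0+l$, as required.
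\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)}]
We now allow $D$ to be infinite. By Lemma~\ref{descent}, it suffices to find a descending flip of each monomial ideal $I\in H_J$ for which $M(I)$ contains a descending vector.

Let $N$ be the degree, in the positive $\mathbb Z$-grading, of the least common multiple of the minimal generators of $I$. Add all monomials of degree greater than $N$ to $I$ and to $J$. This makes $D$ finite and keeps $M(I)$ inside the new set $\Sigma$. If a vector $l$ of this new set is blocked for the original ideal, then the proof of Lemma~\ref{flip}(1) gives a blocking triple of degree at most $N$. Indeed, that degree is the degree of $x^{l^+}$ when $x^{l^+}$ is not a minimal generator, and otherwise it is the degree of the least common multiple of two minimal generators. So every flip of the new ideal is a flip of the original one, and we may assume that $D$ is finite.

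By Lemma~\ref{orient}, some orientation $\Omega$ extends $I$. Choose one with as few descending vectors as possible. It has at least one, so Proposition~\ref{exit} gives a descending $l\in\Omega$ over which there is no tight triangle.

Replacing $l$ by $-l$ gives another orientation. Otherwise $l=a+b$ on a live Farey triangle with $a,b\in\Omega$, and one of $(0,a,l)$ and $(0,b,l)$ is a tight triangle over $l$. By minimality the new orientation does not extend $I$, so $l\in\Sigma(I)$. By Lemma~\ref{tight}, $l$ is not blocked. Thus $l$ is a descending flip of $I$, and $H_J$ is connected.
\end{proof}

\end{document}
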